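\documentclass[12pt]{amsart}
\usepackage{amscd,amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newcommand{\ab}{{\mathrm{ab}}}
\newcommand{\cd}{{\mathrm{cd}}}
\newcommand{\cores}{{\mathrm{cor}}}
\newcommand{\et}{{\mathrm{\acute{e}t}}}
\newcommand{\Frac}{{\mathrm{Frac}}}
\newcommand{\h}{{\mathrm{h}}}
\newcommand{\sh}{{\mathrm{sh}}}
\newcommand{\Ind}{{\mathrm{Ind}}}
\newcommand{\Nis}{{\mathrm{Nis}}}
\newcommand{\Spec}{{\mathrm{Spec}}}
\newcommand{\supp}{{\mathrm{Supp}}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Lra}{\Longrightarrow}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
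\newcommand{\cI}{{\mathcal I}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\ol}[1]{\overline{#1}}
\begin{document}

\title[Class field theory for regular local rings]
{A short proof of $\ell$-adic class field theory for regular local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Sato's theorem on the $\ell$-adic class field theory of
equi-characteristic henselian regular local rings. We also show that its hypothesis
on Galois symbols can be removed without using the norm residue theorem in degrees
greater than two.
\end{abstract}
\thanks{2020 {\it Mathematics Subject Classification}: 11G45, 19F05}
\maketitle

\section{Introduction}

Fix distinct primes $p$ and $\ell$, and put $m:=\ell^r$ with $r\ge1$. Let $A$ be an
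$n$-dimensional henselian regular local $\bF_p$-algebra which is excellent and has
finite residue field. Write $K:=\Frac(A)$ and $X:=\Spec(A)$, and let $s\in X$ be the
closed point. To an effective divisor $D$ with ideal $\cI_D$ and complement
$j:U=X-\supp(D)\hookrightarrow X$, Sato \cite{sato} attaches a localized Chern class
map
\[
 c_{X,D,m}: H^n_s(X_\Nis,\cK^M_n(\cO_X,\cI_D))/m \lra H^{2n}_s(X_\et,j_!\mu_m^{\otimes n}).
\]
Its source is the id\`ele class group of $K$ with modulus $D$, taken modulo $m$. We
recall its definition in \S\ref{sec3}. The purpose of this paper is to give a short
proof of the main theorem of \cite{sato}. The condition {\bf S}$(K,n,\ell)$, a
surjectivity statement for Galois symbols, is explained under Notation.

\begin{thm}[Sato]\label{thm:main}
If {\bf S}$(K,n,\ell)$ holds, then $c_{X,D,m}$ is an isomorphism for all $D$ and $r$.
\end{thm}

Sato's proof rests on the exactness of a Cousin complex with coefficients in
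$j_!\mu_m^{\otimes n}$, established by induction for all henselian local rings
essentially \'etale over $A$. Two further inductions then give surjectivity and
injectivity. We replace these arguments by a factorization of $c_{X,D,m}$, up to
sign, as
\[
\begin{aligned}
 H^n_s(X_\Nis,\cK^M_n(\cO_X,\cI_D))/m
 &\lra H^n_s(X_\Nis,R^n\epsilon_*j_!\mu_m^{\otimes n})\\
 &\lra H^{2n}_s(X_\et,j_!\mu_m^{\otimes n}),
\end{aligned}
\]
where $\epsilon:X_\et\to X_\Nis$ is the change of topology. The key point is that
$R^q\epsilon_*j_!\mu_m^{\otimes n}$ does not depend on $D$ for $q>n$, as one sees on
stalks. Thus the modulus disappears from the obstruction before any cohomology is
taken, and the ordinary Gersten resolution shows that the second arrow is bijective.
The first arrow is handled by an elementary vanishing criterion for arbitrary
Nisnevich sheaves (Lemma \ref{lem:chain}). From the literature we use the theorems
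of Gabber and Panin stated in \S\ref{sec4} and a lemma of Kato, all three of which
are also used in \cite{sato}. We use no result proved in \cite{sato}.

The proof of Theorem \ref{thm:main} ends in \S\ref{sec5}. The same criterion gives
the following supplement, proved in \S\ref{sec6}.

\begin{thm}\label{thm:uncond}
The map $c_{X,D,m}$ is an isomorphism without any hypothesis on Galois symbols.
\end{thm}

\noindent
This statement is known, because the norm residue theorem of Rost and Voevodsky
\cite{voe} implies {\bf S}$(K,n,\ell)$. What appears to be new is that their theorem
is not needed: the Merkurjev--Suslin theorem and the Gersten resolution for Milnor
$K$-theory suffice in every dimension.

\medskip
The link with class field theory is as in \cite[\S1]{sato}. By Gabber's local duality
\cite[Exp.~XVII]{ilo}, the finite groups $H^{2n}_s(X_\et,j_!\mu_m^{\otimes n})$ and
$H^1(U_\et,\bZ/m)$ are dual to each other. So the former is $\pi_1^\ab(U)/m$, and
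$c_{X,D,m}$ becomes the reciprocity map.

\begin{cor}
The reciprocity map
\[ H^n_s(X_\Nis,\cK^M_n(\cO_X,\cI_D))/m\lra\pi_1^\ab(U)/m \]
is an isomorphism.
\end{cor}

The two-dimensional theory goes back to Saito \cite{saito}. Kerz and Zhao \cite{kz}
place Sato's result in a general framework based on coniveau spectral sequences. In
their \S2.2 they quote his theorem, and they remove the modulus in degree $n+1$ by
the same induction on codimension. The idea that this degree carries the only
obstruction is taken from \cite{sato} and \cite{kz}. The chains of \S\ref{sec2} are
due to Parshin and Kato--Saito \cite[\S1.6]{ks}; see also the lifted chains and
$Q$-chains of Kerz \cite{kerz:ideles}. Lemma \ref{lem:chain} is a variant of the
description of top Nisnevich cohomology in those papers. The Leray spectral sequence
for a change of topology has been a standard tool since Bloch--Ogus \cite{bo}, and the
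corestriction argument in Lemma \ref{lem:top} is a familiar device in Galois
cohomology.

\section*{Notation}

We write $\Lambda(q):=\mu_m^{\otimes q}$ for $q\in\bZ$. The Milnor group $K^M_q(R)$
of a ring $R$ is the quotient of $(R^\times)^{\otimes q}$ by the tensors having two
entries with sum $0$ or $1$. Its Nisnevich sheafification is $\cK^M_q(\cO_X)$, and
$\cK^M_q(\cO_X,\cI)$ is the kernel of $\cK^M_q(\cO_X)\to\cK^M_q(\cO_X/\cI)$. For a
field $F$ of characteristic $p$, the Galois symbol is denoted by
\[ h^q_F:K^M_q(F)/m\lra H^q(F,\Lambda(q)). \]
Sato's hypothesis reads as follows.
\begin{quote}
{\bf S}$(K,n,\ell)$: {\it the symbol $K^M_n(F)/\ell\to H^n(F,\mu_\ell^{\otimes n})$ is
onto whenever $F$ is finite and separable over $K$.}
\end{quote}

\begin{rem}\label{rem:symbol}
We use two classical facts about these maps.
\begin{enumerate}
\item[$1)$] $h^q_F$ is bijective if $q\le1$ or if $F$ is finite.
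\item[$2)$] If $F$ is a henselian discrete valuation field with residue field $k$, and
$h^q_k$ and $h^{q-1}_k$ are bijective, then so is $h^q_F$
{\rm(Kato \cite[p.~672, Lemma 14\,(1)]{kato})}.
\end{enumerate}
\end{rem}

Cohomology of schemes is Nisnevich cohomology unless marked otherwise, and cohomology
of fields is Galois cohomology. For a scheme $Y$, the set of points of codimension $c$
is $Y^c$, and $Y^\h_z$ is the spectrum of the henselized local ring at $z$. A sheaf
and its pull-back to an ind-\'etale scheme are denoted by the same letter. Recall that
on a henselian local scheme the global sections functor is exact for the Nisnevich
topology, and that the \'etale cohomology of any sheaf equals that of its restriction
to the closed point. Excellence is preserved by quotients, localization, henselization
and strict henselization (see \cite{greco}).

\section{Preliminaries on henselian local rings}\label{sec2}

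Let $Y$ be a noetherian henselian local scheme with closed point $y$. A {\it chain of
length $a$} over $Y$ is a sequence $Y=Y_0,Y_1,\dots,Y_a$ in which $Y_i$ is the
henselization of $Y_{i-1}$ at a non-closed point. We call $Y_a$ the {\it end} of the
chain.

\begin{lem}\label{lem:chain}
Let $a\ge0$, and let $\cF$ and $\cG$ be abelian sheaves on $Y_\Nis$.
\begin{enumerate}
\item[$1)$] If $\cF(Y_a)=0$ for every chain of length $a$, then $H^a_y(Y,\cF)=0$. In
particular, $H^a_y(Y,\cF)=0$ whenever $a>\dim Y$.
\item[$2)$] Let $f:\cF\to\cG$ be bijective on the ends of all chains of length $\ge a$.
Then $H^a_y(Y,\cF)\to H^a_y(Y,\cG)$ is surjective. It is bijective if $f$ is also
surjective on the ends of all chains of length $a-1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $a=0$, use $H^0_y(Y,\cF)\subset\cF(Y)$. Let $a\ge1$ and put $V:=Y-\{y\}$. Since
$H^a(Y,\cF)=0$, the group $H^a_y(Y,\cF)$ is a quotient of $H^{a-1}(V,\cF)$. By
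induction, $H^{a-1}_z(Y^\h_z,\cF)=0$ for every $z\in V$. So $H^{a-1}(V,\cF)=0$ by the
coniveau spectral sequence (cf.\ \cite[\S1.2]{ks})
\begin{equation}\label{ss:coniveau}
 E_1^{u,v}=\bigoplus_{z\in V^u}H^{u+v}_z(Y^\h_z,\cF)\Lra H^{u+v}(V,\cF).
\end{equation}
The last assertion holds because no chain is longer than $\dim Y$.

(2) Let $\cN$ and $\cQ$ be the kernel and cokernel of $f$. By (1), the groups
$H^a_y(Y,\cN)$, $H^{a+1}_y(Y,\cN)$ and $H^a_y(Y,\cQ)$ vanish. This gives an exact
sequence
\[ H^{a-1}_y(Y,\cQ)\lra H^a_y(Y,\cF)\lra H^a_y(Y,\cG)\lra0. \]
Under the additional hypothesis its first term vanishes, again by (1).
\end{proof}

Consider now a chain $Y_0,\dots,Y_a$ over $X$, and let $F_i$ be the residue field at
the closed point of $Y_i$. Then $F_0$ is finite. For $i\ge1$, $F_i$ is the fraction
field of a quotient $B_i$ of $\cO(Y_{i-1})$, which is an excellent henselian local
domain with residue field $F_{i-1}$. The integers $d_i:=\dim B_i$ satisfy
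\begin{equation}\label{eq:dim}
 d_i\ge1,\qquad d_1+\dots+d_a+\dim Y_a\le n.
\end{equation}

\begin{lem}\label{lem:parshin}
If $d_1=\dots=d_a=1$, then $h^q_{F_a}$ is bijective for all $q$.
\end{lem}

\begin{proof}
The normalization of $B_i$ in a finite extension of $F_i$ is a henselian discrete
valuation ring whose residue field is finite over $F_{i-1}$. By Remark
\ref{rem:symbol} and induction on $i$, all symbols are bijective for all finite
extensions of $F_i$.
\end{proof}

\begin{lem}\label{lem:rigid}
Let $R$ be a henselian local $\bF_p$-algebra and $I$ a proper ideal. Then
$K^M_q(R)\to K^M_q(R/I)$ is surjective with $m$-divisible kernel.
\end{lem}

\begin{proof}
We have $(R/I)^\times=R^\times/(1+I)$, and each defining relation of $K^M_q(R/I)$ lifts
to one of $K^M_q(R)$. So the map is onto, and its kernel is generated by symbols with
an entry $u\in1+I$. By Hensel's lemma $u=v^m$ for some $v$ with residue class $1$, and
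$v-1=(u-1)/(1+v+\dots+v^{m-1})$ lies in $I$.
\end{proof}

\section{Localized Chern class maps}\label{sec3}

Define on $X_\Nis$
\[
 \cM_D:=\cK^M_n(\cO_X,\cI_D)/m,\qquad \cE_D:=R\epsilon_*j_!\Lambda(n),\qquad
 \cH^q_D:=R^q\epsilon_*j_!\Lambda(n).
\]
A subscript $0$ refers to the zero divisor. Let $Y$ be a henselian local scheme,
ind-\'etale over $X$, with closed point $y=\Spec(F)$. Lemma \ref{lem:rigid} gives
\begin{equation}\label{eq:stalk}
 \big(\cM_D(Y),\,\cH^q_D(Y)\big)=
 \begin{cases}
 \big(K^M_n(F)/m,\,H^q(F,\Lambda(n))\big)&\text{if $y$ lies over $U$,}\\
 (0,0)&\text{if $y$ lies over $D$.}
 \end{cases}
\end{equation}
Hence $\cM_D=j_!j^*\cM_0$ and $\cH^q_D=j_!j^*\cH^q_0$. Cup products of Kummer classes
define a map $\cM_0\to\cH^n_0$, since the relations can be checked on stalks. Applying
$j_!j^*$, we get
\[ h:\cM_D\lra\cH^n_D. \]
On $Y$ this map is $h^n_F$ in the first case of \eqref{eq:stalk}, and is trivially
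bijective in the second.

Now let $Y$ be the end of a chain over $X$, and put $a:=\dim Y$. The functor
$H^a_y(Y,-)$ is right exact by Lemma \ref{lem:chain} (1), so
$H^a_y(Y,\cK^M_n(\cO_X,\cI_D))/m=H^a_y(Y,\cM_D)$. If $a\ge1$, the points of $Y^{a-1}$
are closed in $Y-\{y\}$. For any complex of sheaves, excision and localization
therefore give maps
\[
 \partial:\bigoplus_{z\in Y^{a-1}}H^{t-1}_z(Y^\h_z,-)\lra H^{t-1}(Y-\{y\},-)\lra H^t_y(Y,-).
\]
For a sheaf and $t=a$, the map $\partial$ is surjective by \eqref{ss:coniveau} and
Lemma \ref{lem:chain} (1). The localized Chern class maps
\[ c_Y:H^a_y(Y,\cM_D)\lra H^{n+a}_y(Y_\et,j_!\Lambda(n))=H^{n+a}_y(Y,\cE_D) \]
are defined in \cite[\S3]{sato} by the rules
\begin{equation}\label{eq:def}
 c_Y=h^n_F\quad(a=0),\qquad
 c_Y\circ\partial=\partial\circ\bigoplus_{z\in Y^{a-1}}c_{Y^\h_z}\quad(a\ge1),
\end{equation}
and $c_{X,D,m}:=c_X$.

These maps have a direct description. In the Leray spectral sequence
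\begin{equation}\label{ss:leray}
 E_2^{u,v}=H^u_y(Y,\cH^v_D)\Lra H^{u+v}_y(Y,\cE_D)
\end{equation}
the columns $u>a$ vanish. So there is an edge map $e_Y$, namely the composite
\[
 H^a_y(Y,\cH^n_D)\overset{\sim}{\longleftarrow}H^{n+a}_y(Y,\tau_{\le n}\cE_D)
 \lra H^{n+a}_y(Y,\cE_D).
\]

\begin{lem}\label{lem:edge}
The map $c_Y$ is the composite of $H^a_y(Y,h)$ and $e_Y$, up to a sign depending only
on $n$ and $a$.
\end{lem}

\begin{proof}
For $a=0$ the map $e_Y$ is the identity. In general the composite is induced by the
morphisms of complexes
\[ \cM_D[-n]\lra\cH^n_D[-n]\longleftarrow\tau_{\le n}\cE_D\lra\cE_D, \]
so it commutes with $\partial$, up to the sign caused by the shift. Thus it obeys the
rules \eqref{eq:def} up to sign. These rules determine $c_Y$, because $\partial$ is
surjective.
\end{proof}

\section{The key result on \'etale cohomology}\label{sec4}

We need the following two theorems.

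\begin{thm}[{Gabber \cite[Exp.~XVIII$_{\rm A}$, XVIII$_{\rm B}$]{ilo}}]\label{thm:gabber}
An excellent henselian local domain $B$ of characteristic $p$ with residue field $k$
satisfies $\cd_\ell(\Frac(B))\le\dim B+\cd_\ell(k)$.
\end{thm}

\begin{thm}[{Panin \cite[Theorem 5.2]{panin}}]\label{thm:panin}
If $Z$ is the spectrum of a regular local $\bF_p$-algebra, then for every $q$ the
Gersten complex
\[
 0\to H^q(Z_\et,\Lambda(n))\to\bigoplus_{z\in Z^0}H^q(\kappa(z),\Lambda(n))
 \to\bigoplus_{z\in Z^1}H^{q-1}(\kappa(z),\Lambda(n-1))\to\dotsb
\]
is exact.
\end{thm}

\begin{lem}\label{lem:key}
\begin{enumerate}
\item[$1)$] For $q>n$, we have $\cH^q_D=\cH^q_0$.
\item[$2)$] For every $q$, the group $H^u_s(X,\cH^q_0)$ is zero if $u\ne n$, and is
isomorphic to $H^{q-n}(\kappa(s),\bZ/m)$ if $u=n$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The closure of a point $z\in D$ has dimension at most $n-1$, and
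$\cd_\ell(\kappa(s))=1$. By Theorem \ref{thm:gabber}, $\kappa(z)$ and its algebraic
extensions have $\cd_\ell\le n$. By \eqref{eq:stalk}, the inclusion
$\cH^q_D\subset\cH^q_0$ is then an equality on all stalks.

(2) By Theorem \ref{thm:panin}, applied to the local rings of \'etale $X$-schemes $V$,
the Nisnevich sheaves
\[ \cG^c:V\longmapsto\bigoplus_{z\in V^c}H^{q-c}(\kappa(z),\Lambda(n-c)) \]
form a resolution of $\cH^q_0$. Each $\cG^c$ is a direct sum of direct images of
sheaves on points of $X$. Since fields have no higher Nisnevich cohomology, $\cG^c$ is
acyclic on $X$ and on $X-\{s\}$. Hence $H^*_s(X,\cH^q_0)$ is the cohomology of the
kernel of the surjection $\cG^\bullet(X)\to\cG^\bullet(X-\{s\})$. This kernel is
$H^{q-n}(\kappa(s),\bZ/m)$, placed in degree $n$.
\end{proof}

\begin{cor}\label{cor:key}
The edge map $e_X$ is bijective.
\end{cor}

\begin{proof}
In \eqref{ss:leray} for $Y=X$, the term $E_2^{u,v}$ vanishes for $u>n$. By Lemma
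\ref{lem:key} it also vanishes when $u<n$ and $v>n$. So $E_2^{n,n}$ is the only term of
total degree $2n$, and all differentials into or out of it are zero.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec5}

By Lemma \ref{lem:edge} and Corollary \ref{cor:key}, the theorem is equivalent to the
second assertion below.

\begin{prop}\label{prop:symbol}
The map $H^n_s(X,h):H^n_s(X,\cM_D)\to H^n_s(X,\cH^n_D)$ is surjective. It is bijective
if {\bf S}$(K,n,\ell)$ holds.
\end{prop}

\begin{proof}
We apply Lemma \ref{lem:chain} (2) with $a=n$. By \eqref{eq:dim}, a chain of length
$\ge n$ has all $d_i=1$, so $h$ is bijective on its end by Lemma \ref{lem:parshin}.
This proves surjectivity.

Assume {\bf S}$(K,n,\ell)$, and take a chain of length $n-1$. We must show that $h$ is
surjective on its end. If all $d_i=1$, Lemma \ref{lem:parshin} applies again. Otherwise
\eqref{eq:dim} shows that the end has dimension $0$, so it is the spectrum of a
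separable algebraic extension $F$ of $K$. The symbol of $F$ modulo $\ell$ is onto, by
{\bf S}$(K,n,\ell)$ and passage to the limit. Induction on $r$ with the exact sequence
\[
 H^n(F,\mu_{\ell^{r-1}}^{\otimes n})\lra H^n(F,\mu_{\ell^r}^{\otimes n})
 \lra H^n(F,\mu_\ell^{\otimes n}),
\]
whose first arrow takes a symbol to $\ell$ times that symbol, shows that $h^n_F$ is onto.
\end{proof}

\noindent
Theorem \ref{thm:main} is now proved.

\section{Proof of Theorem \ref{thm:uncond}}\label{sec6}

In this section we use three more results.
\begin{enumerate}
\item[(a)] The symbol $h^2_F$ is bijective for every field $F$ of characteristic $p$
(Merkurjev--Suslin \cite{ms}).
\item[(b)] For a finite separable field extension, the Galois symbol carries the norm
of Milnor $K$-theory to the corestriction \cite[\S7.5]{gs}.
\item[(c)] There is a functor $\widehat K^M_n$ on local rings which agrees with $K^M_n$
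on those with infinite residue field, and such that the Gersten complex
\[
 0\to\widehat K^M_n(R)\to\bigoplus_{z\in Z^0}K^M_n(\kappa(z))
 \to\bigoplus_{z\in Z^1}K^M_{n-1}(\kappa(z))\to\dotsb
\]
is exact for $Z=\Spec(R)$ with $R$ a regular local $\bF_p$-algebra (Kerz
\cite{kerz:gersten}, \cite[Proposition 10\,(5),\,(8)]{kerz:finite}).
\end{enumerate}
Kerz imposes only the Steinberg relation in $K^M_n$, which gives the same groups when
the residue field is infinite. None of these results depends on \cite{voe}.

Say that a field $F$ of characteristic $p$ is {\it of type $q$} if $\cd_\ell(F)\le q$
and $h^q_{F'}$ is surjective for all finite extensions $F'/F$. Finite fields are of
type $1$.

\begin{lem}\label{lem:top}
Let $B$ be an excellent henselian local domain of characteristic $p$ and dimension
$d\in\{1,2\}$. If its residue field $k$ is of type $q$, then $L:=\Frac(B)$ is of type
$q+d$.
\end{lem}

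\begin{proof}
Theorem \ref{thm:gabber} gives the bound on $\cd_\ell(L)$. The normalization of $B$ in
a finite extension of $L$ satisfies the same hypotheses as $B$. So it suffices to show
that $h^{q+d}_L$ is onto when $B$ is normal.

Let $L^\sh$ be the fraction field of the strict henselization of $B$. It is Galois over
$L$, and its group $G$ is the absolute Galois group of $k$. We have $\cd_\ell(G)\le q$,
and $\cd_\ell(L^\sh)\le d$ by Theorem \ref{thm:gabber}. The Hochschild--Serre spectral
sequence therefore gives
\begin{equation}\label{eq:hs}
 H^{q+d}(L,\Lambda(q+d))\simeq H^q(G,N\otimes\Lambda(q)),\qquad
 N:=H^d(L^\sh,\Lambda(d)).
\end{equation}
Since $d\le2$, the group $N$ is generated by symbols. Each of them is the image
$\ol\beta$ of a symbol $\beta\in H^d(L',\Lambda(d))$, where $L'$ is the fixed field of
some open subgroup $G'\subset G$. The class $\ol\beta$ is $G'$-invariant, so it defines
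a $G$-map $\Ind_{G'}^G\Lambda(q)\to N\otimes\Lambda(q)$. These maps are jointly
surjective. The functor $H^q(G,-)$ is right exact on discrete $\bZ/m$-modules and
commutes with direct sums. By Shapiro's lemma, the right hand side of \eqref{eq:hs} is
thus generated by the classes $\cores_{G'}^G(\alpha\cup\ol\beta)$ with
$\alpha\in H^q(G',\Lambda(q))$.

The spectral sequence is compatible with cup products and corestriction. So the left
hand side is generated by the classes $\cores_{L'/L}(\alpha\cup\beta)$, where $\alpha$
is inflated to $L'$. As $k$ is of type $q$, the class $\alpha$ is a sum of symbols over
the finite extension of $k$ fixed by $G'$. Lifting their entries to units shows that its
inflation is a sum of symbols over $L'$. The lemma now follows from (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uncond}]
For $n\le2$ the condition {\bf S}$(K,n,\ell)$ holds by Remark \ref{rem:symbol} and (a),
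so let $n\ge3$. By \S\ref{sec5}, it remains to prove that $H^n_s(X,h)$ is injective. Put
$\ol\cM:=\cM_0/\cM_D$ and $\ol\cH:=\cH^n_0/\cH^n_D$. Since $H^{n-1}_s(X,\cH^n_0)=0$ by
Lemma \ref{lem:key} (2), we have a commutative diagram with exact rows
\[
\begin{CD}
 @. H^{n-1}_s(X,\ol\cM) @>>> H^n_s(X,\cM_D) @>>> H^n_s(X,\cM_0)\\
 @. @V{\varphi}VV @VVV @VV{\psi}V\\
 0 @>>> H^{n-1}_s(X,\ol\cH) @>>> H^n_s(X,\cH^n_D) @>>> H^n_s(X,\cH^n_0).
\end{CD}
\]
It suffices to show that $\varphi$ and $\psi$ are injective.

For $\varphi$ we apply Lemma \ref{lem:chain} (2) with $a=n-1$. By \eqref{eq:stalk}, both
sheaves vanish on the end of a chain unless its closed point $\Spec(F)$ lies over $D$,
and in that case the map between them is $h^n_F$. Such an end has positive dimension, so
$\sum d_i\le n-1$ by \eqref{eq:dim}. If the length is $\ge n-1$, then all $d_i=1$, and
$h^n_F$ is bijective by Lemma \ref{lem:parshin}. If the length is $n-2$, then all
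$d_i\le2$, and $F$ is of type $q=1+\sum d_i\le n$ by Lemma \ref{lem:top}. Hence $h^n_F$
is onto, its target being zero if $q<n$. Thus $\varphi$ is bijective.

The map $\psi$ is onto by Proposition \ref{prop:symbol} for the zero divisor, and its
target is $\bZ/m$ by Lemma \ref{lem:key} (2). The proof of that lemma, with (c) in place
of Theorem \ref{thm:panin}, gives $H^n_s(X,\widehat\cK^M_n)\simeq\bZ$ for the Nisnevich
sheaf $\widehat\cK^M_n$ attached to $\widehat K^M_n$. The residue fields of $X-\{s\}$
are infinite and $n\ge2$, so
\[
 H^n_s(X,\cK^M_n(\cO_X))\simeq H^{n-1}(X-\{s\},\widehat\cK^M_n)
 \simeq H^n_s(X,\widehat\cK^M_n)\simeq\bZ.
\]
Hence the source of $\psi$ also has order $m$, and $\psi$ is bijective.
\end{proof}

\end{document}
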